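\documentclass[10pt,a4paper,twocolumn,aps,prd,notitlepage,nofootinbib,floatfix]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{The Huygens principle for gravitational waves, Darboux transformations,
and the Friedman-Lemaitre-Robertson-Walker universes without tails}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find all Friedman-Lemaitre-Robertson-Walker universes, of any spatial
curvature, in which linear gravitational waves obey the Huygens principle.
The radiation universe is not the only one. The Regge-Wheeler master
equation for the multipole $l$ has no tails exactly when its time-dependent
potential arises from zero by at most $l$ Darboux transformations, at energies
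fixed by the curvature. We obtain two gauge-invariant classifications that
assume no symmetry of the wave. One concerns the Cotton-York tensor of an
arbitrary perturbation. The other concerns waves that do not disturb matter,
and decides when they leave the unperturbed geometry behind them. Exactly
three flat big-bang models with non-negative pressure and no cosmological
constant are free of tails: radiation, dust, and one causal fluid that
interpolates between them. Curved dust models and the $\Lambda$CDM model
have tails.
\end{abstract}
\maketitle

\section{Introduction}

A flash of light in Minkowski spacetime passes an observer and leaves
nothing behind. This is the Huygens principle \cite{Hadamard}. Light retains
this property in Friedman-Lemaitre-Robertson-Walker (FLRW) spacetimes,
because Maxwell equations are conformally invariant. Gravitational waves
feel the scalar curvature of the universe as a time-dependent potential.
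One would therefore expect them to develop a tail whenever that curvature
does not vanish.

Malec and Wyl\k{e}\.zek \cite{MW} studied this question for axial modes in
the gauge of Regge and Wheeler \cite{RW}. Kulczycki and Malec \cite{KM}
reduced axial and polar modes to the same master equation. They showed that
the Huygens principle holds for radiation with $\Lambda=0$, and stated that
it fails in every other case. The statement has been quoted since
\cite{later}, and it seems to be supported by Green functions, which do have
tails in dust and de Sitter universes \cite{Caldwell,Chu,AC}. Chu and Liu
\cite{CL} computed the Weyl curvature generated by localized sources for a
linear equation of state. For flat models with an arbitrary scale factor,
Comp\`ere and Hoque \cite{CH} have recently constructed the retarded field at
all multipole orders, and Boybeyi et al.\ \cite{BGJK} obtained the tail from a
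characteristic initial value problem. Weakened forms of the principle are
known for scalar fields in several special models \cite{Yagdjian,NR}. It is
also well known that the linearized Weyl tensor propagates sharply in de
Sitter spacetime, where it obeys a conformally invariant equation.

A tail of the Green function need not produce a tail of the wave.
Gravitational radiation has no monopole and no dipole, and the tail kernel
can annihilate all admissible initial data. The purpose of this paper is to
determine all backgrounds in which this happens. The answer involves two
functions of the conformal time,
\[
V=\frac{a^{2}}{6}(\rho_{0}-3p_{0}+4\Lambda),\qquad
U=\frac{a^{2}}{2}(\rho_{0}+p_{0}).
\]
Let $\kappa=0,\pm1$ be the spatial curvature. We prove that \textbf{the
multipole $l$ obeys the Huygens principle if and only if $V$ is obtained from
zero by Darboux transformations whose energies form a part of the list
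$\kappa,4\kappa,\dots,l^{2}\kappa$}. The condition with $l=2$ is necessary and
sufficient for sharp propagation of the Cotton-York tensor of an arbitrary
perturbation. The same condition, imposed on $U$, is necessary and sufficient
for every localized pure gravitational wave to leave the FLRW geometry behind
it. Flat dust satisfies all these conditions, so the negative part of the
statement of \cite{KM} has to be corrected.

Several tools used below are old. The link between Darboux transformations
and the Huygens principle is due to Lagnese and Stellmacher \cite{LS}, who
classified Huygens potentials that depend on one variable in Minkowski
spacetime. These are the potentials of Adler and Moser \cite{AM}. For
$\kappa=0$ the master equation describes spherical waves in $2l+3$ space
dimensions, and the flat case of our Theorem 1 is the radial counterpart of
that classification. Trigonometric Wronskians entered the subject in the work
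of Berest and Lutsenko \cite{BL}; see also \cite{CFV}. Solutions polynomial in
the wave number go back to Bargmann \cite{Bargmann}. The potential $U$ occurs
in the master equation of Rostworowski \cite{Rostworowski} and in \cite{CH}.
The Cotton-York tensor was proposed as a variable for cosmological waves in
\cite{Cotton}; see \cite{CO} for the local extraction of tensor modes. The new
elements, as far as we know, are the necessary and sufficient conditions for
gravitational waves in all three geometries, their gauge-invariant forms,
and the resulting list of universes.

The order of the paper is as follows. Section II fixes the notation and
defines the Huygens principle. Section III solves the problem for a single
multipole. It also treats the version of the principle used in \cite{KM},
which refers to purely outgoing pulses.

Section IV removes the multipole expansion and the choice of gauge.
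Section V is devoted to waves that leave the fluid intact.

In Section VI we apply the criteria to specific material models. The last
section collects the conclusions.

Units are such that $c=8\pi G=1$.

\section{FLRW geometry and its perturbations}

\subsection{Background solution}

The line element is $a^{2}(\eta)(-d\eta^{2}+\gamma)$, where
\begin{equation}
\gamma=dr^{2}+f^{2}d\Omega^{2}
\end{equation}
and $f=r,\sin r,\sinh r$ for $\kappa=0,1,-1$. Space is simply connected. The
scale factor is any smooth positive function on an open interval $I$. Dots
and primes denote $\partial_{\eta}$ and $\partial_{r}$, and $H=\dot a/a$. The
symbols $\nabla$ and $\Delta$ refer to $\gamma$, while $\Omega_{AB}$,
$\epsilon_{AB}$ and $D_{A}$ refer to the unit sphere. $Y$ is a spherical
harmonic of degree $l$.

Matter is a perfect fluid, with
\begin{align}
a^{2}(\rho_{0}+\Lambda)&=3(H^{2}+\kappa),\nonumber\\
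a^{2}(p_{0}-\Lambda)&=-(2\dot H+H^{2}+\kappa).\label{friedman}
\end{align}
The two potentials are therefore
\begin{equation}
V=\kappa+H^{2}+\dot H,\qquad U=\kappa+H^{2}-\dot H.
\end{equation}
Either of them determines the scale factor up to two constants, through the
linear equations
\begin{equation}
\ddot a=(V-\kappa)a,\qquad
\partial_{\eta}^{2}\frac1a=(U-\kappa)\frac1a.\label{scale}
\end{equation}

\subsection{The master equation}

Let $l\ge2$. The axial metric function $h_{1}$ and the polar metric function
$\chi$ of the Regge-Wheeler gauge both have the form $faQ$, where
\cite{MW,KM}
\begin{equation}
\ddot Q-Q''+\frac{l(l+1)}{f^{2}}Q-VQ=0.\label{master}
\end{equation}
Equivalently, $\Phi=QY/f$ satisfies
\begin{equation}
\ddot\Phi+(-\Delta+\kappa)\Phi-V\Phi=0.\label{scalar}
\end{equation}
We consider regular solutions, for which $\Phi$ is smooth.

\subsection{The Huygens principle}

We say that a field obeys the Huygens principle if the following is true for
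all $\eta_{0}\in I$ and $R>0$. Whenever the Cauchy data at $\eta_{0}$ vanish
for $r>R$, the field vanishes in the region
\begin{equation}
r+R<\tau,\qquad\tau:=\eta-\eta_{0}.\label{lacuna}
\end{equation}
This is the region that all light signals from the initial ball have already
left. In the closed universe we always take $\tau<\pi$, so that signals have
not yet refocused. The field in the region (\ref{lacuna}) is called the tail.

\section{Main calculations: a single multipole}

In this section $V$ can be any smooth real function on $I$. All results thus
apply also to $U$.

\subsection{The tail}

Let $K(\eta,\eta_{0},s)$, $|s|\le\tau$, be the Riemann function,
\begin{equation}
K_{\eta\eta}-K_{ss}-V(\eta)K=0,\qquad K|_{s=\pm\tau}=1.\label{riemann}
\end{equation}
This characteristic problem has a unique solution, which is smooth and even
in $s$. We express solutions of (\ref{scalar}) through $K$; compare
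\cite{Chu,BGJK} for the flat case.

Let $M_{s}\phi(x)$ be the mean of $\phi$ over the sphere of radius $s$ around
$x$. The Darboux equation
$\Delta M_{s}\phi=f^{-2}\partial_{s}(f^{2}\partial_{s}M_{s}\phi)$, with
$f=f(s)$, shows that $w=\partial_{s}(fM_{s}\phi)$ satisfies
$w_{ss}=(\Delta-\kappa)w$, $w|_{s=0}=\phi$ and $w_{s}|_{s=0}=0$. Then
\begin{equation}
\int_{0}^{\tau}\!Kw\,ds=f(\tau)M_{\tau}\phi
-\int_{0}^{\tau}\!K_{s}fM_{s}\phi\,ds\label{propagator}
\end{equation}
solves (\ref{scalar}) with the data $(\Phi,\dot\Phi)=(0,\phi)$. Indeed, insert
the left hand side into (\ref{scalar}) and integrate twice by parts. The only
term left is $(K_{\eta}+K_{s})w$ at $s=\tau$, and it vanishes because $K=1$
there. The solution with the data $(\phi,0)$ is obtained by applying
$-\partial_{\eta_{0}}$ to (\ref{propagator}).

It is convenient to replace $s$ by
\begin{equation}
z(s)=\int_{0}^{s}f=\tfrac12s^{2},\quad1-\cos s,\quad\cosh s-1.
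\end{equation}
The tail of the solution with the data $(\phi_{0},\phi_{1})$ is then
\begin{equation}
\Phi(\eta,x)=-\frac{1}{4\pi}\int\left(K_{z}\phi_{1}
-\partial_{\eta_{0}}K_{z}\,\phi_{0}\right)d\mathrm{vol}(\bar x).\label{tail}
\end{equation}
Here $z$ is evaluated at the distance between $x$ and $\bar x$. If these
points have radii $r,\bar r$, and $\mu$ is the cosine of the angle between
them, the law of cosines gives
\begin{equation}
z=z(r)+z(\bar r)-\kappa z(r)z(\bar r)-f(r)f(\bar r)\mu.\label{cosines}
\end{equation}

\textbf{Lemma 1.} Eq.\ (\ref{master}) obeys the Huygens principle if and only
if $K$ is a polynomial of degree at most $l$ in $z$, for all $\eta$ and
$\eta_{0}$. For the necessity it is enough to test data with $Q=0$ and with
$\dot Q$ supported in a shell.

Proof. For $\phi_{1}=\phi(\bar r)Y$ the angular integration in (\ref{tail})
yields, by the addition theorem, $2\pi Y$ times
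\begin{multline}
\int_{-1}^{1}K_{z}P_{l}(\mu)\,d\mu\\
=\frac{\bigl(-f(r)f(\bar r)\bigr)^{l}}{2^{l}\,l!}
\int_{-1}^{1}(1-\mu^{2})^{l}\,\partial_{z}^{l+1}K\,d\mu.\label{legendre}
\end{multline}
We used the Rodrigues formula for the Legendre polynomial $P_{l}$ and Eq.\
(\ref{cosines}). If $\partial_{z}^{l+1}K\equiv0$, this expression and its
derivative in $\eta_{0}$ vanish, and so does the tail. Conversely, let the
tail vanish for all $\phi$ supported in shells. Then (\ref{legendre}) vanishes
for all positive $r,\bar r$ with $r+\bar r<\tau$. Divide it by $f(\bar r)^{l}$
and let $\bar r\to0$. One gets $\partial_{z}^{l+1}K=0$ at $s=r$, for every
$r\in(0,\tau)$. $\square$

For example, flat dust has $V=2/\eta^{2}$ and
\begin{equation}
K=\frac{\eta^{2}+\eta_{0}^{2}-s^{2}}{2\eta\eta_{0}}.
\end{equation}
The kernel $K_{z}=-1/(\eta\eta_{0})$ is not zero, but it does not depend on
position. It acts only on the monopole.

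\subsection{Potentials of finite order}

Consider the mode equation
\begin{equation}
\ddot\psi+(k^{2}-V)\psi=0.\label{mode}
\end{equation}
We say that $V$ has \emph{finite order} if there is a solution
\begin{equation}
\psi(\eta,k)=e^{ik\eta}d(\eta,k),\label{bargmann}
\end{equation}
where $d$ is a nonzero polynomial in $k$ with smooth coefficients. The least
possible degree $n$ is the \emph{order} of $V$. Eq.\ (\ref{mode}) forces the
leading coefficient to be constant, and we put $d=(ik)^{n}+\dots$. The next
lemma collects classical facts about Darboux transformations
\cite{Bargmann,Crum} in the form that we need.

\textbf{Lemma 2.} $V$ has order $n$ if and only if
\begin{equation}
V=-2\,\partial_{\eta}^{2}\ln W,\label{wronskian}
\end{equation}
where $W$ is the Wronskian of an $n$-dimensional space of functions $\cE$ that
is invariant under $\partial_{\eta}^{2}$ and contains no function
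$e^{ik\eta}$, $k\in\mathbb{C}$. This space is unique and has a real basis. Let
$\Pi_{V}(\lambda)$ be the monic characteristic polynomial of
$-\partial_{\eta}^{2}$ on $\cE$. The solution (\ref{bargmann}) of degree $n$
satisfies
\begin{equation}
\dot\psi(k)\psi(-k)-\psi(k)\dot\psi(-k)=2ik\,\Pi_{V}(k^{2}),\label{flux}
\end{equation}
and there is no $k$ for which $d(\cdot,k)$ vanishes identically.

Proof. Let $\cE$ be any invariant space of dimension $n$. Its elements solve
an equation with constant coefficients, so they are exponential polynomials.
Choose a basis $y_{1},\dots,y_{n}$ in which $-\partial_{\eta}^{2}$ is
triangular, with diagonal entries $\lambda_{1},\dots,\lambda_{n}$. Let
$\cD_{m}$ be the monic differential operator of order $m$ that annihilates
$y_{1},\dots,y_{m}$. Suppose that
\begin{equation}
(-\partial_{\eta}^{2}+V_{m})\cD_{m}=\cD_{m}(-\partial_{\eta}^{2}),
\label{intertwine}
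\end{equation}
as is true for $m=0$ with $V_{0}=0$. Then $\varphi=\cD_{m}y_{m+1}$ is an
eigenfunction of $-\partial_{\eta}^{2}+V_{m}$ with the energy $\lambda_{m+1}$,
and $\cD_{m+1}=(\partial_{\eta}-\dot\varphi/\varphi)\cD_{m}$. This Darboux
transformation gives (\ref{intertwine}) for $m+1$, with
$V_{m+1}=V_{m}-2\partial_{\eta}^{2}\ln\varphi$. It multiplies the Wronskian of
two solutions of energy $k^{2}$ by $k^{2}-\lambda_{m+1}$.

The product of all the functions $\varphi$ is $W$. After $n$ steps we thus
obtain the potential (\ref{wronskian}), the solution
$\psi=\cD_{n}e^{ik\eta}$, and Eq.\ (\ref{flux}). Intermediate steps may have
isolated poles, but the final identities extend across them by continuity.
The function $W$ has no zeros where $V$ is smooth. Clearly
$d(\cdot,k)\equiv0$ exactly when $e^{ik\eta}\in\cE$.

Conversely, any solution (\ref{bargmann}) can be written as $\cD e^{ik\eta}$
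with a monic differential operator $\cD$. Then
$(-\partial_{\eta}^{2}+V)\cD=\cD(-\partial_{\eta}^{2})$, since both sides agree
on all exponentials. Hence $\cE=\ker\cD$ is invariant. We have
$\cD=\partial_{\eta}^{n}-(\dot W/W)\partial_{\eta}^{n-1}+\dots$, and the terms
of order $n$ in the operator identity give (\ref{wronskian}).

Finally, take two solutions $e^{ik\eta}d_{1}$ and $e^{ik\eta}d_{2}$. Their
Wronskian is independent of $\eta$ and equals $e^{2ik\eta}$ times a polynomial
in $k$, so it is zero. Thus $d_{2}/d_{1}$ is a rational function of $k$ alone.
It is a polynomial if $d_{1}$ has no root independent of $\eta$, and such
roots can always be divided out. The solution without such roots is
therefore unique, and it has the least degree. Uniqueness implies that $\cE$
is closed under complex conjugation. $\square$

For $n=0$ we understand that $W=\Pi_{V}=1$. The roots of $\Pi_{V}$ are the
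energies of the Darboux transformations. If $V$ has finite order near each
point of $I$, the local spaces $\cE$ coincide by uniqueness and analyticity,
and $V$ has finite order on $I$.

\textbf{Lemma 3.} Let $B$ be a monic polynomial. The identity
\begin{equation}
\partial_{s}B(-\partial_{s}^{2})K\equiv0\label{ode}
\end{equation}
holds if and only if $V$ has finite order and $\Pi_{V}$ divides $B$.

Proof. Let $G$ be the solution of (\ref{mode}) with $G=0$, $\dot G=1$ at
$\eta_{0}$. It is an entire function of $k$. The calculation that led to
(\ref{propagator}), now with $w=\cos ks$, gives
\begin{equation}
G=\frac12\int_{-\tau}^{\tau}Ke^{iks}ds.\label{G1}
\end{equation}
If $V$ has finite order, then by (\ref{flux}) also
\begin{equation}
G=\frac{\psi(\eta,k)\psi(\eta_{0},-k)-\psi(\eta,-k)\psi(\eta_{0},k)}
{2ik\,\Pi_{V}(k^{2})}.\label{G2}
\end{equation}

Assume (\ref{ode}). Insert
$ikB(k^{2})e^{iks}=\partial_{s}B(-\partial_{s}^{2})e^{iks}$ into (\ref{G1}) and
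integrate by parts. Only boundary terms survive, and since $K$ is even,
\begin{equation}
2ikB(k^{2})G=e^{ik\tau}A(k)-e^{-ik\tau}A(-k).\label{G3}
\end{equation}
Here $A$ is a polynomial in $k$ with coefficients smooth in $\eta,\eta_{0}$.
It is monic because $K=1$ at $s=\tau$. For $\tau>0$ the functions
$e^{\pm ik\tau}$ are linearly independent over polynomials in $k$, so each of
the two terms in (\ref{G3}) solves (\ref{mode}). Thus $V$ has finite order
near every point, and hence on $I$. Comparison of (\ref{G2}) with (\ref{G3})
yields
\begin{equation}
A(k)\,\Pi_{V}(k^{2})=B(k^{2})\,d(\eta,k)\,d(\eta_{0},-k).
\end{equation}
Suppose that $\Pi_{V}(k^{2})$ vanishes at some $k_{0}$ to a higher order than
$B(k^{2})$. Then $d(\eta,k_{0})d(\eta_{0},-k_{0})=0$ on an open set of pairs
$(\eta,\eta_{0})$. Both factors are analytic and, by Lemma 2, neither is
identically zero. This contradiction shows that $\Pi_{V}$ divides $B$.

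For the converse we claim that
\begin{equation}
K=\frac{1}{2\pi i}\oint
\frac{\psi(\eta,k)\psi(\eta_{0},-k)}{k\,\Pi_{V}(k^{2})}\,e^{-iks}dk,
\label{contour}
\end{equation}
where the contour is a large circle. The integral satisfies the differential
equation in (\ref{riemann}). It equals 1 at $s=\tau$, where the integrand is
$1/k+O(k^{-2})$. The substitution $k\to-k$ shows that its values at $s$ and
$-s$ differ by $\pi^{-1}\oint Ge^{-iks}dk=0$. Uniqueness of the Riemann
function proves the claim. If $\Pi_{V}$ divides $B$, the operator in
(\ref{ode}) makes the integrand entire, and (\ref{ode}) follows. $\square$

\subsection{The classification}

\textbf{Theorem 1.} The master equation (\ref{master}) obeys the Huygens
principle if and only if $V$ has finite order and $\Pi_{V}$ divides
\begin{equation}
B_{l}(\lambda)=\prod_{j=1}^{l}(\lambda-\kappa j^{2}).
\end{equation}
Explicitly, $V=-2\partial_{\eta}^{2}\ln W$, where $W=1$ or $W$ is the Wronskian
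of one of the following systems.

(i) For $\kappa=0$: $q,\partial_{\eta}^{2}q,\dots,\partial_{\eta}^{2n-2}q$,
where $q$ is a real polynomial of degree $2n-1$ and $1\le n\le l$.

(ii) For $\kappa=1$: $y_{j}=\sin(j\eta+\delta_{j})$, where $j$ runs over a
subset of $\{1,\dots,l\}$ and the $\delta_{j}$ are real.

(iii) For $\kappa=-1$: as in (ii), with each $y_{j}$ equal to
$\sinh(j\eta+\delta_{j})$ or $\cosh(j\eta+\delta_{j})$.

Proof. Polynomials of degree at most $l$ in $z$ are spanned by $s^{2j}$,
$\cos js$ or $\cosh js$, $0\le j\le l$. They are precisely the even solutions
of (\ref{ode}) with $B=B_{l}$. The criterion follows from Lemmas 1 and 3.

For $\kappa=0$ it says that $\partial_{\eta}^{2}$ is nilpotent on $\cE$ and
$n\le l$. The space $\cE$ contains no nonzero constant, so the kernel of
$\partial_{\eta}^{2}$ in $\cE$ is spanned by one polynomial of degree one.
There is then a single Jordan block, which is (i). For $\kappa=\pm1$ the roots
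of $B_{l}$ are simple. Hence $\cE$ is spanned by real eigenfunctions with
distinct energies $\kappa j^{2}$, none of which is a pure exponential. This is
(ii) or (iii). Conversely, all listed systems span spaces with the required
properties. $\square$

We say that the potentials of Theorem 1 are \emph{of class $l$}. The classes
increase with $l$, so all gravitational multipoles obey the principle as soon
as the quadrupole does. Class 2 is given by
\begin{align}
W&=1,\quad\eta,\quad\eta^{3}+c&&(\kappa=0),\label{list0}\\
W&=1,\quad y_{1},\quad y_{2},\quad y_{1}\dot y_{2}-y_{2}\dot y_{1}
&&(\kappa=\pm1),\label{list1}
\end{align}
where $c$ is a constant and in (\ref{list0}) the origin of $\eta$ has been
shifted.

\subsection{Purely outgoing pulses}

The principle is formulated in \cite{KM} through outgoing pulses that stay
between two null cones. We make this precise by asking for \emph{progressing
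waves} \cite{KN,BS}. These are expressions
\begin{equation}
Q=\sum_{j=0}^{N}u_{j}(\eta,r)\,g^{(j)}(r-\eta),\qquad u_{N}\not\equiv0,
\label{progressing}
\end{equation}
that solve (\ref{master}) for every smooth $g$. The explicit solutions given
in \cite{KM} for radiation are of this kind.

\textbf{Proposition.} If $V$ has finite order, progressing waves exist for
every $l$. If a progressing wave exists on an open set, then $V$ has finite
order on some interval, and on the whole of $I$ if $V$ is analytic.

Proof. The function $f^{j}$ is an eigenfunction of
$-\partial_{r}^{2}+j(j-1)/f^{2}$ with the energy $\kappa j^{2}$. The
corresponding Darboux transformation raises the multipole index from $j-1$
to $j$. Therefore
\begin{equation}
Q=\cD\Bigl(\partial_{r}-l\frac{f'}{f}\Bigr)\cdots
\Bigl(\partial_{r}-\frac{f'}{f}\Bigr)g(r-\eta),\label{pulse}
\end{equation}
with $\cD$ from Lemma 2, is a progressing wave.

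Conversely, the adjoint of the radial operator in (\ref{pulse}) turns a
progressing wave into one with $l=0$. Among the latter, on all open sets,
choose one with the least $N$. The coefficient of $g^{(N+1)}$ in
(\ref{master}) gives $(\partial_{\eta}+\partial_{r})u_{N}=0$. Locally we can
absorb $u_{N}$ into $g$ and assume $u_{N}=1$. The equation with $l=0$ is
invariant under translations of $r$, so $\sum u_{j}'g^{(j)}$ is also a
solution for every $g$. This sum is shorter and must vanish. Thus the $u_{j}$
depend only on $\eta$, and $g(r-\eta)=e^{ik(\eta-r)}$ produces a solution
(\ref{bargmann}). $\square$

For instance, the quadrupole
\begin{equation}
Q=\Bigl(\partial_{\eta}-\frac1\eta\Bigr)\Bigl(\partial_{r}-\frac2r\Bigr)
\Bigl(\partial_{r}-\frac1r\Bigr)g(r-\eta)
\end{equation}
is a sharp outgoing pulse in the flat dust universe, for any $g$ of compact
support. Such pulses exist whatever the roots of $\Pi_{V}$ are. According to
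Theorem 1, \emph{all} localized data are free of tails only when these roots
are among the Darboux energies of the centrifugal barrier.

\section{Gravitational waves without symmetry}

\subsection{Transverse-traceless tensors}

Let $T_{ij}$ be symmetric, transverse and traceless (TT) with respect to
$\gamma$. The operator $(\curl T)_{ij}=\epsilon_{ikl}\nabla^{k}T^{l}{}_{j}$
preserves such tensors, and on them $\curl^{2}=-\Delta+3\kappa$. The TT
conditions are propagated by the equation
\begin{equation}
\ddot T+(-\Delta+3\kappa)T-VT=0,\label{tensor}
\end{equation}
where $V$ is again an arbitrary potential.

\textbf{Lemma 4.} TT solutions of (\ref{tensor}) obey the Huygens principle if
and only if $V$ is of class 2.

Proof. The vector field $X=f\partial_{r}$ is smooth and satisfies
$\nabla_{i}X_{j}=f'\gamma_{ij}$ and $\Delta X=-\kappa X$. When one expands
$\Delta[T(X,X)]$, the terms with first derivatives of $X$ contain the
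divergence or the trace of $T$. Hence
\begin{equation}
\Delta[T(X,X)]=(\Delta T-2\kappa T)(X,X),
\end{equation}
and $\Phi=T(X,X)=f^{2}T_{rr}$ solves (\ref{scalar}).

This scalar has no monopole and no dipole. Indeed, $T_{ij}\xi^{j}$ is
divergence-free for every conformal Killing field $\xi$, so its flux through a
sphere $r=\mathrm{const}$ vanishes. The choice $\xi=X$ removes the monopole.
For the dipole, map the interior of the sphere radially and conformally onto
the Euclidean ball $|\mathbf{x}|\le1$. The conformal Killing field
$2(\mathbf{e}\cdot\mathbf{x})\mathbf{x}+(1-|\mathbf{x}|^{2})\mathbf{e}$, with
constant $\mathbf{e}$, is normal to the boundary. Its normal component is an
arbitrary dipole.

Let $V$ be of class 2. By Lemma 1 and (\ref{cosines}), the kernels in
(\ref{tail}) have degree at most one in $\mu$. They annihilate the data of
$\Phi$, so $T(X,X)=0$ at every point $(\eta,x)$ of the region (\ref{lacuna}).
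Now move the origin by a distance smaller than $(\tau-r-R)/2$. The data are
supported in a slightly larger ball, and $(\eta,x)$ still lies in the
corresponding region (\ref{lacuna}). Thus $T(X,X)=0$ at $(\eta,x)$ also for the
new field $X$. The directions of these fields at $x$ fill an open set, and
therefore $T(\eta,x)=0$.

For the converse take the polar tensor
\begin{align}
T_{rr}&=t_{0}Y,\qquad T_{rA}=t_{1}D_{A}Y,\nonumber\\
T_{AB}&=t_{2}D_{A}D_{B}Y
+\tfrac12\bigl(l(l+1)t_{2}-f^{2}t_{0}\bigr)\Omega_{AB}Y.\label{polar}
\end{align}
It is traceless. Its divergence vanishes when
\begin{equation}
t_{1}=\frac{(f^{3}t_{0})'}{l(l+1)f},\qquad
t_{2}=\frac{2(f^{2}t_{1})'-f^{2}t_{0}}{(l-1)(l+2)}.\label{polar2}
\end{equation}
Every quadrupole datum for $\Phi$ that is supported in a shell thus comes from
a TT datum supported in the same shell. If $T$ has no tail, neither has
$\Phi$. Lemma 1 and Theorem 1 imply that $V$ is of class 2. $\square$

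\subsection{The Cotton-York tensor}

Consider any linear perturbation of the metric and of the perfect fluid, in
any gauge. It may contain sound and vorticity. Write the metric of the slices
$\eta=\mathrm{const}$ as $a^{2}(\gamma+h)$. Let $\cR h$ and $\cC h$ be the
linearizations, at $\gamma$, of $\mathrm{Ric}-2\kappa\gamma$ and of the
Cotton-York tensor.

Call a tensor \emph{trivial} if it has the form
$\alpha\gamma_{ij}+\nabla_{(i}\xi_{j)}$. Since $\gamma$ is conformally flat,
$\cC$ annihilates trivial tensors and $\cC h$ is always TT. A gauge
transformation changes $h$ by a trivial tensor. Thus $\cC h$ is a local and
gauge-invariant measure of the tensor part of the perturbation.

\textbf{Theorem 2.} If $V$ is of class 2, then $\cC h$ vanishes in the region
(\ref{lacuna}) for every perturbation whose initial data vanish for $r>R$. If
$\rho_{0}+p_{0}$ has no zeros, this condition on $V$ is also necessary.

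Proof. A perfect fluid has no anisotropic stress, and the lapse and the shift
enter the spatial Einstein equations only through trivial tensors. These
equations \cite{KS} therefore say that
\begin{equation}
\ddot h+2H\dot h+2\cR h\quad\text{is trivial}.\label{einstein}
\end{equation}
On TT tensors one has
\begin{equation}
2\cR=-\Delta+2\kappa=\curl^{2}-\kappa,\qquad\cC=\curl\cR,\label{ricci}
\end{equation}
while $\cR$ maps trivial tensors to trivial ones. Locally every $h$ is the sum
of a TT tensor and a trivial one \cite{York}. It follows that
$\cC\cR=\cR\cC$. Applying $\cC$ to (\ref{einstein}), we find that $T=a\,\cC h$
solves (\ref{tensor}). Its Cauchy data vanish for $r>R$, and Lemma 4 gives the
first assertion.

For the second we compute $\cC h$ for an axial mode, $h_{rA}=bS_{A}$ with
$S_{A}=\epsilon_{A}{}^{B}D_{B}Y$ and $b=h_{1}/a^{2}=fQ/a$. The spheres
$r=\mathrm{const}$ keep their induced metric. Their second fundamental form
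acquires the traceless part $-bD_{(A}S_{B)}$. The Codazzi equation gives
\begin{equation}
\mathrm{Ric}(\mathbf{n},\partial_{A})=\frac{(l-1)(l+2)}{2f^{2}}\,bS_{A},
\end{equation}
where $\mathbf{n}$ is the unit normal. The background spheres are umbilic and
the background Ricci tensor is isotropic, so
$(\cC h)_{rr}=f^{-2}\epsilon^{AB}D_{A}\mathrm{Ric}(\mathbf{n},\partial_{B})$.
Hence, up to orientation,
\begin{equation}
a\,(\cC h)(X,X)=\tfrac12(l-1)l(l+1)(l+2)\,\frac{QY}{f}.\label{cotton}
\end{equation}
Every solution $Q$ of (\ref{master}) defines an axial perturbation \cite{KM}.
The other metric function is $h_{0}=\int_{\eta_{0}}^{\eta}h_{1}'\,d\eta$, and
the momentum constraint fixes the azimuthal velocity locally, because
$\rho_{0}+p_{0}\ne0$. Data for $Q$ that are supported in a shell give
perturbation data supported in that shell. If $\cC h$ has no tail, then by
(\ref{cotton}) $Q$ has none. Lemma 1 and Theorem 1, with $l=2$, complete the
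proof. $\square$

A localized anisotropic stress $\pi_{ij}$ adds to (\ref{tensor}) a source
proportional to $\cC\pi$, which is TT and localized. By the Duhamel formula,
the Cotton-York tensor emitted by such a source also has no tail when $V$ is of
class 2. This does not conflict with the tails of the full metric and
curvature found in \cite{CL,CH}, since $\cC$ discards the trivial part of $h$.

\section{Waves that do not disturb matter}

\subsection{Pure waves}

We call a perturbation a \emph{pure wave} if, in some synchronous gauge, the
fluid stays at rest and its density, pressure and volume expansion are
unperturbed. The linearized Einstein equations then say that $\dot h$ is TT,
$\tr\cR h=0$, and
\begin{equation}
\ddot h+2H\dot h+2\cR h=0.\label{pure}
\end{equation}
The tensor $\dot h$ is proportional to the shear of the fluid, and $\cR h$ is
the traceless Ricci tensor of the slices orthogonal to the flow. Both are
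gauge invariant. Both vanish in a region exactly when the flow and the
geometry there are locally those of the background, to first order.

Pure waves of both parities exist. The data (\ref{polar}), (\ref{polar2})
for $h$ and $\dot h$ generate a polar pure wave of compact support. This
should be compared with the result of \cite{KM} that polar waves perturb the
density and the velocity in the Regge-Wheeler gauge. To reach that gauge one
removes the term $t_{2}D_{A}D_{B}Y$ by an angular displacement, and keeps
$g_{\eta A}=0$ by the time shift $\xi^{\eta}=-\frac12\dot t_{2}Y$. This
produces
\begin{equation}
\delta\rho=\dot\rho_{0}\,\xi^{\eta},\qquad
\delta u_{i}=-a\,\partial_{i}\xi^{\eta}.
\end{equation}
For pure waves the effect found in \cite{KM} thus reflects the choice of time
slices. This is an instance of the known mixing of scalar, vector and tensor
modes by the Regge-Wheeler variables \cite{CCF}.

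\subsection{The geometry behind a pure wave}

\textbf{Theorem 3.} The following conditions are equivalent.

(a) Every pure wave with $\dot h=\cR h=0$ for $r>R$ at a time $\eta_{0}$ has
$\dot h=\cR h=0$ in the region (\ref{lacuna}).

(b) $U=\frac12a^{2}(\rho_{0}+p_{0})$ is of class 2.

Proof. Put $\Sigma=a\dot h$. This tensor is TT, and (\ref{pure}) reads
\begin{equation}
\dot\Sigma+H\Sigma=-2a\,\cR h.\label{first}
\end{equation}
Differentiate this equation and use it again to eliminate $\cR h$. With
(\ref{ricci}) one obtains
\begin{equation}
\ddot\Sigma+(-\Delta+3\kappa)\Sigma-U\Sigma=0.\label{shear}
\end{equation}
By (\ref{first}), the pair $(\dot h,\cR h)$ vanishes at the same points as
$(\Sigma,\dot\Sigma)$. Lemma 4 shows that (b) implies (a).

The converse also follows from Lemma 4, once we know that all compactly
supported TT data for (\ref{shear}) occur. For this we have to solve
(\ref{first}) at $\eta_{0}$ for a TT tensor $h$. If $\kappa=0$, take the
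Newtonian potential of each Cartesian component, which preserves the TT
conditions. If $\kappa=\pm1$, the operator $2\cR$ is invertible on square
integrable TT tensors, because it equals $-\Delta+2\ge2$ on the sphere and
$\curl^{2}+1\ge1$ on the hyperbolic space. The solution of (\ref{pure}) with
this $h$ and with $\dot h=\Sigma/a$ is the required pure wave. $\square$

If $\rho_{0}+p_{0}\ne0$, the conclusion in (a) can be replaced by the
vanishing of the Weyl tensor. Indeed, in an open region without Weyl
curvature the Bianchi identities give $(\rho_{0}+p_{0})\Sigma=0$ \cite{EvE}.
Condition (b) is thus also the exact criterion for the absence of tidal tails
behind pure waves.

Theorems 2 and 3 concern different initial data and different observables,
and their criteria are not equivalent. They are related by one Darboux
transformation. By (\ref{scale}), the operator $\partial_{\eta}-H$ maps
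solutions of (\ref{mode}) to solutions with the potential $U$, and
$\partial_{\eta}+H$ acts in the opposite direction. In particular $U$ has
finite order if and only if $V$ has.

\section{Universes without tails}

\subsection{Flat models}

Eqs.\ (\ref{scale}) can be solved for the three potentials (\ref{list0}). The
general solutions are
\begin{gather}
\alpha+\beta\eta,\qquad\alpha\eta^{2}+\frac{\beta}{\eta},\nonumber\\
\frac{\alpha(\eta^{6}+5c\eta^{3}-5c^{2})+\beta\eta}{\eta^{3}+c}.
\label{families}
\end{gather}
\textbf{In a flat universe $V$ is of class 2 exactly when $a$ belongs to the
list (\ref{families}), and $U$ is of class 2 exactly when $1/a$ does}, up to a
shift of $\eta$.

Take $p_{0}=w\rho_{0}$ with constant $w$, and $\Lambda=0$. If $w=-1/3$, both
potentials are nonzero constants and tails are present. Otherwise
$a\propto|\eta|^{\nu}$ with $\nu=2/(1+3w)$, and
\begin{equation}
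V=\frac{\nu(\nu-1)}{\eta^{2}},\qquad U=\frac{\nu(\nu+1)}{\eta^{2}}.
\end{equation}
The Wronskian in Theorem 1(i) has degree $n(n+1)/2$. The corresponding
potential is rational and equals
\begin{equation}
n(n+1)\eta^{-2}+O(\eta^{-3})\label{asymptotics}
\end{equation}
at infinity, with no remainder for $q=\eta^{2n-1}$. Hence the multipole $l$
obeys the principle exactly when $\nu$ is an integer and $-l\le\nu\le l+1$.
The Cotton-York tensor has no tails exactly for
\[
w=\tfrac13,\quad0,\quad-\tfrac19,\quad-\tfrac23,\quad-1,
\]
and pure waves have no tails exactly for
\[
w=\tfrac13,\quad0,\quad-\tfrac59,\quad-\tfrac23,\quad-1.
\]

The list also contains transitions between epochs. The model
$a=\eta^{2}/(1-\eta^{5})$, $0<\eta<1$, begins as dust and ends as de Sitter
spacetime. It has $U=6/\eta^{2}$, so it satisfies the null energy condition and
its pure waves have no tails.

\subsection{Big-bang models with non-negative pressure}

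\textbf{Corollary 1.} Let $\kappa=\Lambda=0$ and $p_{0}\ge0$, and let $a$ grow
from zero to infinity on $I$. Suppose that the Huygens principle holds for one
multipole, or for the Cotton-York tensor, or for pure waves. Then, up to a
shift of $\eta$,
\begin{equation}
a\propto\eta,\quad a\propto\eta^{2}\quad\text{or}\quad
a\propto\eta^{2}-\frac{\eta_{*}^{3}}{\eta},\label{three}
\end{equation}
with $\eta_{*}>0$. In these three models the principle holds in all three
senses.

Proof. By (\ref{friedman}), $p_{0}\ge0$ means that $\sqrt a$ is concave. Thus
$I$ extends to $+\infty$ and $a=O(\eta^{2})$. Also $\dot a>0$, so that
$\rho_{0}+p_{0}>0$. If $V$ is of some class $l$, then (\ref{scale}) and
(\ref{asymptotics}) show that $a$ behaves like $\eta^{n+1}$ or $\eta^{-n}$.
Hence $n\le1$, and $a$ belongs to one of the first two families in
(\ref{families}). If $U$ is of class 2, then $1/a$ is a member of
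(\ref{families}) that decays at infinity, that is, a multiple of $1/\eta$ or of
$\eta/(\eta^{3}+c)$. In both cases $a\propto\eta$ or
$a\propto\eta^{2}+c/\eta$, and the big bang requires $c\le0$. Conversely, for
the models (\ref{three}) both $a$ and $1/a$ appear in (\ref{families}).
$\square$

The third model is filled with a barotropic fluid. Put
$\zeta=\eta_{*}^{3}/(\eta^{3}-\eta_{*}^{3})$, which decreases from $\infty$ to
$0$. Eqs.\ (\ref{friedman}) give
\begin{equation}
\rho_{0}=\rho_{*}\zeta^{2}(2+3\zeta)^{2},\qquad
p_{0}=\rho_{*}\zeta^{3}(4+3\zeta),
\end{equation}
with a positive constant $\rho_{*}$. The squared speed of sound,
\begin{equation}
\frac{dp_{0}}{d\rho_{0}}=\frac{3\zeta(1+\zeta)}{(1+3\zeta)(2+3\zeta)},
\end{equation}
lies strictly between $0$ and $1/3$. The fluid behaves as radiation at early
times and as dust at late times.

\subsection{Radiation, dust and the cosmological constant}

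For a mixture of non-interacting radiation and dust one has $\dot a^{2}=F(a)$
and $2\ddot a=dF/da$, where
\begin{equation}
F(a)=C_{r}+C_{m}a-\kappa a^{2}+\tfrac13\Lambda a^{4}
\end{equation}
and $C_{r},C_{m}\ge0$. Consequently
\begin{equation}
V=\frac{C_{m}}{2a}+\frac23\Lambda a^{2}.\label{mixture}
\end{equation}

\textbf{Corollary 2.} These models admit progressing waves if and only if at
most one of the constants $C_{r},C_{m},\Lambda$ is nonzero. The Huygens
principle, in each of the three senses, holds exactly for pure radiation with
any $\kappa$, for pure dust with $\kappa=0$, and for vacuum with any $\Lambda$.

Proof. Each of these properties requires that $V$, which is analytic, has
finite order. By (\ref{wronskian}), $V$ then extends to a meromorphic function
of complex $\eta$ without simple poles. Moreover $V\to0$ at infinity in some
open sector, namely one in which a single exponent dominates in $W$. If $a$ is
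constant, this gives $V=\kappa=0$, which is Minkowski spacetime. Otherwise $a$
is a nonconstant elliptic function or one of its degenerations, and
(\ref{mixture}) holds in the whole plane.

Suppose that $C_{r}C_{m}\ne0$. Integrate $d\eta=da/\sqrt F$ along a path that
ends at $a=0$ and avoids the zeros of $F$. One arrives at a finite $\eta$ where
$a$ has a simple zero. There $V$ has a simple pole, which is impossible. Thus
$C_{r}C_{m}=0$.

Suppose next that $\Lambda\ne0$. In our sector $a$ tends to a root $a_{*}$ of
$3C_{m}+4\Lambda a^{3}$. Cauchy estimates in a smaller sector give
$\dot a,\ddot a\to0$, so $F(a_{*})=0$. If $C_{m}\ne0$, then $C_{r}=0$ and
$a_{*}\ne0$, and $V=\kappa+\ddot a/a\to0$ forces $\kappa=0$. But then
$F(a_{*})=\frac34C_{m}a_{*}\ne0$. Hence $C_{m}=0$, $a_{*}=0$ and
$C_{r}=F(0)=0$.

At most one constant is therefore nonzero. If all of them vanish, $V=U=0$. For
radiation $a\propto f(\eta)$, $V=0$ and $U=2/f^{2}(\eta)$. For dust
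$a\propto f^{2}(\eta/2)$, $V=1/[2f^{2}(\eta/2)]$ and $U=3V$. For $\Lambda\ne0$
one has $U=0$, and $V$ is given by (\ref{wronskian}) with $W=1/a$, which is
proportional to $f(\eta)$ or to $\cosh\eta$. One reads off
\[
\begin{array}{l|c|c}
 & \Pi_{V} & \Pi_{U}\\ \hline
\text{radiation} & 1 & \lambda-\kappa\\
\text{dust} & \lambda-\kappa/4 & (\lambda-\kappa/4)(\lambda-\kappa)\\
\text{vacuum},\ \Lambda\ne0 & \lambda-\kappa & 1
\end{array}
\]
For curved dust we used the fact that the Wronskian of $f(\eta/2)$ and
$f(\eta)$ is proportional to $f^{3}(\eta/2)$. The number $\kappa/4$ is a root of
$B_{l}$ only if $\kappa=0$. The Proposition and Theorems 1--3 now give the
result. $\square$

\section{Summary}

We have determined all FLRW backgrounds in which linear gravitational waves
propagate without tails. For the multipole $l$ of the master equation the
admissible potentials form families with up to $l$ parameters. The vanishing
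potential, which is the case identified in \cite{KM}, is their simplest
member. Without any symmetry of the wave, the Cotton-York tensor propagates
sharply exactly when $V$ arises from one of the Wronskians (\ref{list0}),
(\ref{list1}). A pure wave leaves the unperturbed geometry behind it exactly
when $U$ does.

Flat dust passes all these tests, although its Green function has a tail. So
does a causal fluid that evolves from radiation to dust. The ordinary mixture
of radiation and dust and the $\Lambda$CDM model fail them, and they do not
even admit progressing waves. Closed and open dust universes are intermediate.
They carry sharp outgoing pulses, but in every multipole some localized data
produce tails. In a dust universe the presence of a gravitational tail is thus
a signature of spatial curvature.

The analysis is linear and assumes a fluid without anisotropic stress. It
decides whether tails exist and does not estimate their size. Where they do
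exist, they are expected to be weak for waves much shorter than the Hubble
radius \cite{MW,KM}.

\end{document}
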